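# Homeomorphisms of the Zariski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Noetherian domain and let $L$ be a field of transcendence degree at least $2$ over $D$. We prove that the topological space $\mathrm{Zar}(L|D)$ determines $L$ and the integral closure of $D$ in $L$, up to purely inseparable extensions. More precisely, every homeomorphism between two such spaces is induced by an isomorphism of the perfect closures of the fields, which is unique up to Frobenius. The field $L$ need not be finitely generated, and $D$ may be any field. We also prove that a finitely generated field which is neither finite nor global is determined in the same sense, among finitely generated fields, by the space of all its valuation rings.

## 1. Introduction

Let $D$ be an integral domain contained in a field $L$. The valuation rings of $L$ that contain $D$ form the *Zariski space* $\mathrm{Zar}(L|D)$, whose topology was introduced by Zariski in his work on resolution of singularities [22]. It is a spectral space [7], and so it also carries a constructible topology. A basic problem about these spaces is to decide when two of them are homeomorphic, that is, how much of the algebra can be seen in the topology.

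The known answers point to a large loss of information. Spirito proved that the constructible topology has no isolated points when $L$ has transcendence degree at least $2$ over $D$ [18, Corollary 8.6], so that for countable $L$ one always gets the Cantor set. He obtained the same space from the valuation overrings of any countable Noetherian local domain of dimension at least $3$ [18, Theorem 6.11]. For the Zariski topology, de Felipe [5] studied the valuations centered at a closed point of a variety over a fixed algebraically closed field. She showed that their space depends only on the dimension if the point is regular, and only on the dual graph of a resolution if it is a normal surface singularity.

In this paper we show that, as soon as the transcendence degree is at least $2$, the Zariski topology of the whole space retains as much as it possibly can. The space does not change if $L$ is replaced by its perfect closure $L^{\mathrm{perf}}$, or $D$ by an integral extension. Our main result (Theorem 6.6) says that there is no other ambiguity: *if $D,D'$ are Noetherian domains and $L,L'$ are fields of transcendence degree at least $2$ over them, then every homeomorphism $\mathrm{Zar}(L|D)\to\mathrm{Zar}(L'|D')$ is induced by an isomorphism $L^{\mathrm{perf}}\to L'^{\,\mathrm{perf}}$, unique up to a power of Frobenius.* For example, if $n\geq2$, the homeomorphism group of $\mathrm{Zar}(\mathbb Q(x_1,\dots,x_n)|\mathbb Q)$ is the Cremona group of rank $n$ over $\mathbb Q$. The statement is false in transcendence degree $1$.

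The closest earlier results concern single varieties. Kollár, Lieblich, Olsson and Sawin [13] reconstruct a normal projective variety of characteristic $0$ from its Zariski topology if its dimension is at least $4$, or at least $2$ over an uncountable field. Castle and O'Gorman [4] treat all characteristics over uncountable algebraically closed fields. These theorems do not apply here, since a homeomorphism of Zariski spaces is not known in advance to descend to any model. Moreover, their analogue fails over small fields: the projective planes over the fields $\overline{\mathbb F}_p$ are all homeomorphic [21].

We borrow from [13] the idea of first recognizing pencils topologically. The strategy of recovering a field through its subfields of transcendence degree $1$ comes from Evans–Hrushovski [8] and Gismatullin [10], who need transcendence degree at least $5$, and from Bogomolov–Tschinkel [2] and Cadoret–Pirutka [3], who take the multiplicative group as given. We do not use their theorems.

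In Section 3 we recognize the subfields of transcendence degree $1$, using a theorem of Bogomolov, Pirutka and Silberstein on disjoint divisors. In Section 4 we use correspondences between these subfields to recognize single elements of $L$, up to Frobenius, and in Section 5 we deduce the main theorem when $D$ is a field (Theorem 5.2). Section 6 treats the Noetherian case. In Section 7 we consider the space of all valuation rings of a field; an arithmetic argument for curves over number fields completes the picture for finitely generated fields (Theorem 7.3).

## 2. Notation and preliminaries

### 2.1. Spectral spaces

We refer to [6] for spectral spaces. Compact spaces need not be Hausdorff. The constructible topology of a spectral space is compact and Hausdorff, its clopen sets are the *constructible* sets, and spectral maps (in particular, homeomorphisms) are continuous for it. A closed set is constructible if and only if its complement is compact. Unless stated otherwise, topological terms refer to the original topology.

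For a subset $Z$, we denote by $Z^{\mathrm{gen}}$ the set of points having a specialization in $Z$, and we put $\partial Z:=Z^{\mathrm{gen}}\setminus Z$.

### 2.2. Valuation domains

Let $K$ be the quotient field of $D$. The topology of $\mathrm{Zar}(L|D)$ is generated by the compact open sets $\mathcal B(x):=\{V\mid x\in V\}$, for $x\in L$. We write $\mathfrak m_V$ and $\kappa(V)$ for the maximal ideal and the residue field of $V$. The *center* of $V$ on a subring $B$ is $\mathfrak m_V\cap B$. We use the following standard facts freely.

The specializations of $V$ are the points $V_1\subseteq V$, and they satisfy $\mathfrak m_V\subseteq\mathfrak m_{V_1}$. Reduction modulo $\mathfrak m_V$ identifies the closure of $V$ with $\mathrm{Zar}(\kappa(V)|D/P)$, where $P$ is the center of $V$ on $D$. We call $\mathrm{Zar}(L|K)$ the *generic fiber*; the smallest of its elements containing $V$ is the localization $VK$. The Krull dimension of the generic fiber is $\operatorname{trdeg}(L/K)$.

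If $D\subseteq F\subseteq L$ is a subfield, the restriction map $\mathrm{Zar}(L|D)\to\mathrm{Zar}(F|D)$ is spectral, closed and surjective. If $L/F$ is normal and algebraic, its fibers are the orbits of $\operatorname{Aut}(L/F)$. In particular, $\mathrm{Zar}(L^{\mathrm{perf}}|D)$ is identified with $\mathrm{Zar}(L|D)$. A homeomorphism $h$ is *induced* by $\sigma\colon L^{\mathrm{perf}}\to L'^{\,\mathrm{perf}}$ if $h(V)=\sigma(V)$ for all $V$. A *Frobenius power* of $x$ is an element $x^{p^n}$, where $n\in\mathbb Z$ and $p$ is the characteristic exponent.

A homomorphism from a subring of $L$ to an algebraically closed field extends to a place of $L$ with values in that field.

### 2.3. Models

A *model* is the closure $M$ of a point $(x_1,\dots,x_n)\in L^n$ in $(\mathbb P^1_D)^n$ or, if $D$ is a field, its normalization. The center map $\mathrm{Zar}(L|D)\to M$ is spectral, closed and surjective. Every $m\in M$ is the center of some $V$ with $\kappa(V)$ algebraic over $\kappa(m)$. Every constructible set is the preimage of a subset of any sufficiently large model.

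If $V$ belongs to a constructible set $\mathcal N$, then every sufficiently large finitely generated $D$-algebra $B\subseteq V$ has the following property:

$$\mathcal N\text{ contains each }V_1\supseteq B\text{ whose center on }B\text{ contains }\mathfrak m_V\cap B.\tag{1}$$

Indeed, $y\notin V$ means $y^{-1}\in\mathfrak m_V$.

**Lemma 2.1.**

(a) *If $B$ is a local domain that is integrally closed in $L$, the set of valuation rings of $L$ dominating $B$ is connected.*

(b) *Let $\pi\colon Y\to T$ be a closed continuous surjection with connected fibers, where $T$ is an irreducible spectral space of dimension $1$ with generic point $\tau$. The fibers over the closed points are the maximal closed connected subsets of $Y$ that miss $\pi^{-1}(\tau)$.*

*Proof.* (a) The set is closed in $\mathrm{Zar}(L|B)$, so any clopen subset of it is the trace of a constructible set. A disconnection would thus disconnect the closed fiber of some model $M$ over $B$. The global functions on $M$ lie in every element of $\mathrm{Zar}(L|B)$, so $\Gamma(M,\mathcal O_M)=B$. By Stein factorization [19, Tag 03H2], the fibers of $M\to\operatorname{Spec}B$ are connected.

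(b) A proper closed subset of $T$ is spectral of dimension $0$, hence totally disconnected. ∎

## 3. Pencils

Throughout Sections 3 and 4, and in Lemma 5.1, $L$ is a perfect field, $k$ is a subfield that is algebraically closed in $L$, and $\operatorname{trdeg}(L/k)\ge2$. We put $X:=\mathrm{Zar}(L|k)$. The words *transcendental* and *independent* refer to $k$. We fix a second extension $k'\subseteq L'$ of the same kind and a homeomorphism $h\colon X\to X'$.

A *curve field* is a subfield $F$ that is algebraically closed in $L$ and has transcendence degree $1$ over $k$. Each transcendental $x$ lies in a unique curve field $F_x$. We put $X_F:=\mathrm{Zar}(L|F)$. Since $F$ is the intersection of the elements of $X_F$, these sets are pairwise incomparable.

**Lemma 3.1.** *Finitely many curve fields are always contained in a common $V\in X$ with $V\neq L$.*

*Proof.* Write them as $F_{u_1},\dots,F_{u_n}$, and take a model of dimension at least $2$ on which the $u_i$ are morphisms to $\mathbb P^1$. Choose a finite set of closed points on which no $u_i$ is constant, and an irreducible curve through them. Any $V$ centered at the generic point of this curve will do. ∎

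We say that $\Lambda\subseteq X$ is a *core* if $X\setminus\Lambda$ is the disjoint union of infinitely many nonempty closed constructible sets $Z_i$, with $\partial Z_i=\Lambda$ for all $i$.

We need the following case of [1, Theorem 1.1], which extends results of Totaro and Pereira. *Given infinitely many pairwise disjoint connected divisors on a normal proper variety over an algebraically closed field, there is a morphism onto a smooth projective curve such that all but finitely many of them are, as sets, fibers.*

**Proposition 3.2.** *The minimal cores of $X$ are the sets $X_F$, where $F$ is a curve field.*

*Proof.* Let $t\in F$ be transcendental, and consider the center map $X\to\mathbb P^1_k$ defined by $t$. The fiber over the generic point is $X_F$, and each other fiber $Z$ satisfies $\partial Z=X_F$. Thus $X_F$ is a core. It remains to show that every core $\Lambda$ contains some $X_F$.

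Let $Z_0$ be one of the sets $Z_i$. Choose a normal model $M$ of dimension $n\geq2$ such that $Z_0$ is the preimage of its image. Let $N_i$ be the image of $Z_i$ in $M$; it is closed, and it misses $N_0$ if $i\ne0$.

Fix $i\neq0$. The preimage of $N_i$ is closed and misses $Z_0$, so it misses $\Lambda=\partial Z_0$. By compactness of the constructible topology, it meets only finitely many $Z_j$. Hence each $N_i$ meets only finitely many $N_j$.

We claim that $\dim N_i=n-1$. Otherwise, by prime avoidance, we can choose $n-1$ hypersurfaces through a closed point of $N_0$ whose intersection with $M$ is a curve that misses $N_i$ and meets $N_0$ in a finite set. Let $\Gamma$ be a component of this curve through the point. Any $V$ centered at the generic point of $\Gamma$ belongs to $\partial Z_0=\partial Z_i$, so $\Gamma$ meets $N_i$, a contradiction.

It follows that $M$ contains infinitely many pairwise disjoint prime divisors $H_j\subseteq N_j$. The field $k$ is perfect and algebraically closed in $k(M)$, so $M_{\bar k}$ is normal and integral. Apply the theorem above to the connected components of the $(H_j)_{\bar k}$. After discarding finitely many $j$, we get a morphism $M_{\bar k}\to C$ such that each $(M\setminus H_j)_{\bar k}$ is the preimage of an affine open subset of the curve $C$. By flat base change, $M\setminus H_j$ has a transcendental regular function $t_j$. By properness, $t_j$ is algebraic over $\bar k(C)$. Thus all the $t_j$ lie in one curve field $F$.

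Given any $i$, choose $j$ with $H_j\cap N_i=\emptyset$. Then $t_j$ is regular along the projective set $N_i$, and so maps it to finitely many closed points. Hence $Z_i\cap X_F=\emptyset$. Therefore $X_F\subseteq\Lambda$. ∎

**Corollary 3.3.** *There are a bijection $F\mapsto F'$ between the curve fields of $L$ and of $L'$, and homeomorphisms $h_F\colon\mathrm{Zar}(F|k)\to\mathrm{Zar}(F'|k')$, such that $h(V)\cap F'=h_F(V\cap F)$ for all $V\in X$.*

*Proof.* Define $F'$ by $h(X_F)=X'_{F'}$. By Lemma 2.1, $h$ matches the fibers of the two restriction maps, which are quotient maps. ∎

## 4. Correspondences

Put $k_0:=k$ if $k$ is infinite, and $k_0:=\mathbb F_p$ if $k$ is finite of characteristic $p$; then $X=\mathrm{Zar}(L|k_0)$. Let $\Omega$ be an algebraically closed field of transcendence degree $1$ over $k_0$. Let $\Phi\subseteq\operatorname{Aut}(\Omega/k_0)$ be generated by Frobenius if $k_0$ is finite, and trivial otherwise. Define $k_0'$, $\Omega'$, $\Phi'$ in the same way.

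If $V\supseteq k_0$ is a valuation ring and $u$ is in its quotient field, we write $u(V)$ for the point of the scheme $\mathbb P^1_{k_0}$ defined by the residue of $u$; thus $u(V)=\infty$ if $u\notin V$. For transcendental $u$, knowing $u(V)$ is the same as knowing $V\cap k_0(u)$. A closed point of $\mathbb P^1_{k_0}$ is only a Galois orbit, but little is lost in this way.

**Lemma 4.1.** *Let $u,w\in\Omega$ be transcendental and let $0\ne P\in k_0[S,T]$. Suppose that, whenever $U\in\mathrm{Zar}(\Omega|k_0)$ and $u(U),w(U)$ are closed points other than $\infty$, the polynomial $P$ has a zero $(a,b)$ with $a$ in the orbit $u(U)$ and $b$ in the orbit $w(U)$. Then $P(u,\varphi(w))=0$ for some $\varphi\in\Phi$.*

*Proof.* Let $Q\in k_0[S,T]$ be irreducible with $Q(u,w)=0$. For all but finitely many $a\in\bar k_0$ there is a $b$ with $Q(a,b)=0$. Such a zero is the center of some $U$, so $P(a,b_1)=0$ for some conjugate $b_1$ of $b$.

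If $k_0$ is infinite, take $a\in k_0$. Then $P(a,b)=0$, so $P$ and $Q$ have infinitely many common zeros and $Q$ divides $P$.

If $k_0=\mathbb F_p$, take $a\in\mathbb F_{p^m}$. Then $P(a,b^{p^n})=0$ for some $n$, and conjugating over $\mathbb F_{p^m}$ we may assume $|n|\le m/2$. So $(a,b)$ is a zero of $P_n$, where $P_n:=P(S,T^{p^n})$ for $n\geq0$ and $P_n:=P(S^{p^{-n}},T)$ for $n<0$. If $Q$ divided no $P_n$, Bézout's theorem would give
$$p^m-O(1)\le(m+1)\,p^{m/2}\deg P\deg Q,$$
which is false for large $m$. ∎

**Corollary 4.2.** *Let $u,w$ be transcendental elements of a perfect extension $\kappa$ of $k_0$. Then $w\in k_0(u)^{\mathrm{perf}}$ if and only if $w(U)$ depends only on $u(U)$, for $U\in\mathrm{Zar}(\kappa|k_0)$.*

*Proof.* Necessity is clear. Conversely, the condition forces $w$ to be algebraic over $k_0(u)$, so we may work in $\Omega$. If $g\in\operatorname{Aut}(\Omega/k_0(u))$, then $(gw)(U)=w(g^{-1}U)=w(U)$ for all $U$. Lemma 4.1, with $P=S-T$, gives $gw=\varphi(w)$ for some $\varphi\in\Phi$. Since a power of $g$ fixes $w$, we have $\varphi=1$. ∎

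Let $F_1\neq F_2$ be curve fields. A *link* is a $V\in X_{F_1}\cap X_{F_2}$ such that the compositum of $F_1$ and $F_2$ in $\kappa(V)$ has transcendence degree $1$. Equivalently, every specialization of $V$ that lies in $X_{F_1}$ lies in $X_{F_2}$; so $h$ preserves links. Put
$$R(V):=\{(V_1\cap F_1,V_1\cap F_2)\mid V_1\in X,\ V_1\subseteq V\}.$$
Then $h_{F_1}\times h_{F_2}$ maps $R(V)$ onto $R(hV)$. Embedding the compositum in $\Omega$, we get $k_0$-embeddings $\alpha\colon F_1\to\Omega$ and $\beta\colon F_2\to\Omega$ such that
$$R(V)=R(\alpha,\beta):=\{(\alpha^{-1}U,\beta^{-1}U)\mid U\in\mathrm{Zar}(\Omega|k_0)\}.$$

**Lemma 4.3.** *Let $x\in F_1$ and $y\in F_2$ be transcendental. There is a set $Z$ of links, compact in the constructible topology, such that*
$$\bigcup_{V\in Z}R(V)=\Delta:=\{(W_1,W_2)\in\mathrm{Zar}(F_1|k)\times\mathrm{Zar}(F_2|k)\mid x(W_1)=y(W_2)\}.$$

*Proof.* Let $r:=[k:k_0]$, and let $Z$ be the set of $V\in X_{F_1}$ such that $x-y^{p^i}\in\mathfrak m_V$ for some $0\le i<r$. It is closed in the constructible topology, it consists of links, and $R(V)\subseteq\Delta$ for $V\in Z$.

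Let $(W_1,W_2)\in\Delta$. Choose $k_0$-embeddings $\alpha,\beta$ with $\alpha(x)=\beta(y)$. Extensions of $\alpha(W_1)$ and $\beta(W_2)$ to $\Omega$ agree on $k_0(\alpha(x))$, so they are conjugate over it. Changing $\beta$, we may thus assume $(W_1,W_2)\in R(\alpha,\beta)$.

For some $0\le i<r$, the embedding $\beta_1\colon u\mapsto\beta(u)^{p^{-i}}$ agrees with $\alpha$ on $k$. The fields $F_1$ and $F_2$ are regular and algebraically independent over $k$, hence linearly disjoint. So $\alpha$ and $\beta_1$ extend to a place of $L$ with values in $\Omega$. Its ring $V$ belongs to $Z$, and $R(V)=R(\alpha,\beta_1)=R(\alpha,\beta)$. ∎

The next proposition is the main step. It shows that $h$ carries the partition of $X$ by the values of a function to a partition of the same kind.

**Proposition 4.4.** *For every transcendental $x\in L$ there is a transcendental $x'\in L'$ such that, for all $V_1,V_2\in X$,*
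$$x(V_1)=x(V_2)\iff x'(hV_1)=x'(hV_2).$$

*Proof.* Let $F_1:=F_x$, let $F_2$ be another curve field, and let $y\in F_2$ be transcendental. Take $Z$ and $\Delta$ as in Lemma 4.3. Consider the maps $\xi:=x\circ h_{F_1}^{-1}$ and $\eta:=y\circ h_{F_2}^{-1}$ to $\mathbb P^1_{k_0}$. Then
$$\Delta':=\{(W_1,W_2)\mid\xi(W_1)=\eta(W_2)\}=\bigcup_{V'\in h(Z)}R(V').$$
Using one link in $h(Z)$, we regard $F_1'$ and $F_2'$ as subfields of $\Omega'$, in such a way that
$$\psi(U):=\xi(U\cap F_1')=\eta(U\cap F_2')\qquad\text{for all }U\in\mathrm{Zar}(\Omega'|k_0').$$
Let $G$ be the group of the $g\in\operatorname{Aut}(\Omega'/k_0')$ that leave $\psi$ invariant. It contains $\Phi'$, $\operatorname{Aut}(\Omega'/F_1')$ and $\operatorname{Aut}(\Omega'/F_2')$. Fix transcendental elements $s\in F_1'$ and $t\in F_2'$.

*Step 1: $G$ is transitive on each fiber of $\psi$.* Suppose $\psi(U_1)=\psi(U_2)$. Then $(U_1\cap F_1',U_2\cap F_2')\in\Delta'$, so this pair equals $(\alpha^{-1}U,\beta^{-1}U)$ for some $U$ and some $\alpha,\beta$ with $R(\alpha,\beta)\subseteq\Delta'$. Applying an automorphism of $\Omega'$, we may assume that $\alpha$ is the inclusion and that $U=U_1$. Extend $\beta$ to an automorphism $g$ of $\Omega'$. The inclusion $R(\alpha,\beta)\subseteq\Delta'$ says that $g\in G$. Finally, $g^{-1}U_1$ and $U_2$ agree on $F_2'$, so they are conjugate under $\operatorname{Aut}(\Omega'/F'_2)$.

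*Step 2: the orbit $Gt$ is finite modulo $\Phi'$.* For each $V'\in h(Z)$, some nonzero polynomial over $k_0'$ vanishes on the residues of $s$ and $t$. For a fixed polynomial this is a constructible condition on $V'$. By compactness, a product $P$ of finitely many such polynomials works for all $V'\in h(Z)$.

If $g\in G$, then $(U\cap F_1',g^{-1}U\cap F_2')\in\Delta'$ for all $U$, so this pair comes from a specialization of an element of $h(Z)$. Hence $s$, $gt$ and $P$ satisfy the hypothesis of Lemma 4.1. Thus, modulo $\Phi'$, the element $gt$ is one of the finitely many roots of $P(s,T)$.

*Step 3: the fibers of $\psi$ are defined by a subfield.* If $k_0'$ is infinite, put $G_0:=G$. If $k_0'=\mathbb F_\ell$, put
$$\mu(g):=\frac{[k_0'(u,gu):k_0'(gu)]}{[k_0'(u,gu):k_0'(u)]}.$$
By multiplicativity of degrees, $\mu$ does not depend on the transcendental element $u\in\Omega'$, and it is a homomorphism $G\to\mathbb Q_{>0}$. It sends Frobenius to $\ell$. By Step 2, some power of each $\mu(g)$ lies in $\ell^{\mathbb Z}$, and therefore so does $\mu(g)$. In this case put $G_0:=\ker\mu$.

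In both cases $G=G_0\Phi'$, the orbit $G_0t$ is finite, and $G_0$ contains $\operatorname{Aut}(\Omega'/F_1')$. The fixed field $E$ of $G_0$ is therefore a perfect subfield of $F_1'$ containing $k'_0$, over which $t$ is algebraic. So $\Omega'/E$ is Galois and $G_0$ is dense in its Galois group. Since $\psi$ is continuous for the constructible topologies, it is invariant under the whole Galois group. Moreover $\Phi'$ fixes every valuation ring. By Step 1, $\psi(U_1)=\psi(U_2)$ if and only if $U_1\cap E=U_2\cap E$. Viewing $E\subseteq F_1'$ as a subfield of $L'$, we get
$$x(V_1)=x(V_2)\iff h(V_1)\cap E=h(V_2)\cap E.\tag{2}$$

*Step 4: rationality.* Apply (2) to $h^{-1}$ and $t$. It gives a subfield of $F_2$, transcendental over $k_0$, whose intersection with $V$ depends only on $t(hV)$. So far $y$ was arbitrary; we now choose it in this subfield. Then $\psi(U)$ depends only on $t(U)$, and hence so does $U\cap E$. By Corollary 4.2, $E\subseteq k_0'(t)^{\mathrm{perf}}$ inside $\Omega'$. By Lüroth's theorem $E=k_0'(x')^{\mathrm{perf}}$ for some $x'$, and (2) is the claim. ∎

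For $x$ and $x'$ as in the proposition, there is a bijection $h_x\colon\mathbb P^1_{k_0}\to\mathbb P^1_{k_0'}$ such that $x'(hV)=h_x(x(V))$. It preserves the generic point, since $h(L)=L'$. We call $x'$ a *partner* of $x$ if, in addition, $h_x$ fixes $0$, $1$ and $\infty$.

**Proposition 4.5.** *The map $h_x$ restricts to a bijection between the rational points. Every transcendental $x\in L$ has a partner $x'$, and its partners are the Frobenius powers of $x'$.*

*Proof.* Let $c$ be a rational point. Take $y$ independent of $x$, and $y'$ as in Proposition 4.4. Choose a nonconstant $f\in k_0(T)$ that maps the closed point $d:=h_y^{-1}(0)$ to $c$. Choose $V\supseteq k_0(y)$ such that the residues satisfy $\bar x=f(\bar y)$. On the closure of $V$, the value of $x$ depends only on that of $y$. By Corollary 4.2, the residues at $hV$ satisfy $\bar x'\in k_0'(\bar y')^{\mathrm{perf}}$.

Take $V_1\subseteq V$ with $y(V_1)=d$. Then $x(V_1)=c$ and $y'(hV_1)=0$, so $h_x(c)=x'(hV_1)$ is rational. The same argument applies to $h^{-1}$.

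A Möbius transformation now turns $x'$ into a partner. Any two partners generate the same perfect field over $k_0'$, by Corollary 4.2. So they differ by a Frobenius power and a Möbius transformation, and the latter fixes $0,1,\infty$. Conversely, a Frobenius power of a partner is clearly a partner. ∎

Note that $x$ lies in $V$, in $\mathfrak m_V$ or in $1+\mathfrak m_V$ exactly when its partner $x'$ lies in $hV$, in $\mathfrak m_{hV}$ or in $1+\mathfrak m_{hV}$, respectively. Moreover, $1-x'$ and $1/x'$ are partners of $1-x$ and $1/x$.

## 5. When $D$ is a field

We now assemble the partners into an isomorphism. Let $\ell$ be the characteristic exponent of $L'$.

**Lemma 5.1.** *Let $x,y$ be independent, and let $x',y',z'$ be partners of $x,y,xy$. Then $z'=x'^{\,q_1}y'^{\,q_2}$ with $q_1,q_2\in\ell^{\mathbb Z}$.*

*Proof.* By Corollary 3.3, $x',y',z'$ are pairwise independent. For $V\supseteq k_0(x)$, say that $u$ is *rational at $V$* if its residue lies in $k_0(x)^{\mathrm{perf}}\cup\{\infty\}$. Use the same term in $L'$, with $x'$ in place of $x$. A transcendental $u$ is rational at $V$ if and only if its partner is rational at $hV$: this follows from Corollary 4.2 if $u(V)$ is the generic point, and from Proposition 4.5 otherwise. Since $xy$ is rational wherever $y$ is, $z'$ is rational wherever $y'$ is.

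It follows that $z'$ is algebraic over $k_0'(x',y')$; otherwise there would be a place over $k_0'(x',z')$ sending $y'$ to $0$. Let $f(y',T)$ be the minimal polynomial of a Frobenius power of $z'$ that is separable over $k_0'(x',y')$. The field $k_0'(x')$ is Hilbertian [9, Theorem 13.4.2], so $f(c,T)$ is defined, separable and irreducible for some $c\in k_0'(x')$. Extending the place $y'\mapsto c$ to $L'$, we see that $f(c,T)$ has a root in $k_0'(x')^{\mathrm{perf}}$. So $f$ has degree $1$ in $T$, and $z'\in k_0'(x',y')^{\mathrm{perf}}$. In the same way, $y'\in k_0'(x',z')^{\mathrm{perf}}$ and $x'\in k_0'(y',z')^{\mathrm{perf}}$.

The element $z'$ is a unit in every $V'\in X'$ in which $x'$ and $y'$ are units. Hence a Frobenius power of $z'$ is a unit of $k_0'[x'^{\pm1},y'^{\pm1}]$, and so $z'=c\,x'^{\,q_1}y'^{\,q_2}$ with $c\in k_0'$ and $q_i\in\mathbb Z[1/\ell]$. The last two inclusions above give $q_i\in\pm\ell^{\mathbb Z}$. The signs are positive, because $z'$ vanishes where one of $x',y'$ vanishes and the other is a unit. Finally $c=1$, because $z'$ takes the value $1$ where both $x'$ and $y'$ do. ∎

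**Theorem 5.2.** *Let $K\subseteq L$ and $K'\subseteq L'$ be arbitrary field extensions, with $\operatorname{trdeg}(L/K)\geq2$. Every homeomorphism $h\colon\mathrm{Zar}(L|K)\to\mathrm{Zar}(L'|K')$ is induced by an isomorphism $\sigma\colon L^{\mathrm{perf}}\to L'^{\,\mathrm{perf}}$, unique up to a power of Frobenius. It matches the relative algebraic closures of $K$ and $K'$.*

*Proof.* Comparing dimensions, $\operatorname{trdeg}(L'/K')\geq2$. We may assume that $L$ and $L'$ are perfect, and replace $K,K'$ with their relative algebraic closures $k,k'$.

Call partners $x',y'$ of independent elements $x,y$ *matched* if $x'y'$ is a partner of $xy$. By Lemma 5.1, each partner of $x$ is matched with exactly one partner of $y$. Matching is preserved by applying the same power of Frobenius to both.

Let $S$ be a finite set of transcendental elements. By Lemma 3.1, some $V\neq L$ contains $F_u$ for all $u\in S$. Take $0\neq t\in\mathfrak m_V$. For $u,w\in S$, both $t$ and $tu$ are independent of $w$, since $F_w\cap\mathfrak m_V=0$. Fix a partner $t'$ of $t$, and let $u'$ be the partner of $u\in S$ that is matched with $t'$.

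Suppose that $u,w,uw\in S$ and that $u,w$ are independent. For suitable $q_1,q_2\in\ell^{\mathbb Z}$, the elements
$$t'(uw)',\qquad (t'u')\,w'^{\,q_1},\qquad (t'w')\,u'^{\,q_2}$$
are partners of $tuw$. They are Frobenius powers of one another and have the same positive value at $hV$, so they are equal. As $u',w'$ are independent, $q_1=q_2=1$ and
$$(uw)'=u'w'.\tag{3}$$
In particular, $u'$ and $w'$ are matched.

Now fix independent $x_0,y_0$ with matched partners $x_0',y_0'$. For a transcendental $u$, let $\sigma(u)$ be its partner matched with $x_0'$ if $u\notin F_{x_0}$, and with $y_0'$ otherwise. Given independent $u,w$, take for $S$ the elements $x_0,y_0,u,w,uw$ together with the products of their independent pairs. We can choose $t'$ to be matched with $x_0'$. Then (3) shows that the partners chosen through $t'$ agree with $\sigma$ on $u,w,uw$, and that $\sigma(uw)=\sigma(u)\sigma(w)$.

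For $a\in k^\times$, put $\sigma(a):=\sigma(at)/\sigma(t)$ with $t$ transcendental. This does not depend on $t$: for independent $t,s$ we have $\sigma(at)\sigma(s)=\sigma(ats)=\sigma(t)\sigma(as)$, and any two transcendental elements are independent of a third. For arbitrary $a,b\in L^\times$, take $0\neq t\in\mathfrak m_V$, where $V$ contains $k(a)$, $k(b)$ and $k(ab)$. Then
$$\sigma(ab)\sigma(t)=\sigma(abt)=\sigma(a)\sigma(bt)=\sigma(a)\sigma(b)\sigma(t).$$
So $\sigma$ is multiplicative. Put $\sigma(0):=0$.

Let $x$ be transcendental and $x':=\sigma(x)$. Applying $\sigma$ to $1-1/x=-(1-x)/x$, we get
$$(1-1/x')^{q_1}=\sigma(-1)\,(1-x')^{q_2}/x'$$
for some $q_1,q_2\in\ell^{\mathbb Z}$. Comparing orders at $x'=0$ and $x'=1$ gives $q_1=q_2=1$, and then $\sigma(-1)=-1$. Hence $\sigma(1-x)=1-\sigma(x)$, and so $\sigma(a+b)=\sigma(a)+\sigma(b)$ whenever $a/b$ is transcendental or $ab=0$. For arbitrary $a,b$, choose $t$ transcendental over $k(a/b)$ if $b\neq0$, and put $c:=bt$. Then
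$$\sigma(c)+\sigma(a+b)=\sigma(c+a+b)=\sigma(c+a)+\sigma(b)=\sigma(c)+\sigma(a)+\sigma(b).$$
Thus $\sigma$ is a field homomorphism.

By Proposition 4.5, applied to $h^{-1}$, every transcendental element of $L'$ is a partner. Since $\sigma(L)$ is perfect, $\sigma$ is surjective. It maps the transcendental elements of $V$ onto those of $hV$, and these generate the two rings; so $\sigma(V)=hV$. Intersecting over all $V$ gives $\sigma(k)=k'$.

For uniqueness, let $\tau$ be an automorphism of $L$ that fixes every $V\in X$. Then $\tau(k_0)=k_0$, and $\tau(x)$ is a partner of $x$ for the identity of $X$. So $\tau(x)=x^{q(x)}$ is a Frobenius power of $x$, for every transcendental $x$. Multiplicativity gives $q(x)=q(y)$ for independent $x,y$; hence $q$ is constant. ∎

The theorem already separates many spaces $\mathrm{Zar}(D)$ of valuation overrings that the constructible topology identifies.

**Corollary 5.3.** *Let $(D,\mathfrak m)$ and $(D',\mathfrak m')$ be Noetherian local domains, with $\dim D\geq3$. If $\mathrm{Zar}(D)$ and $\mathrm{Zar}(D')$ are homeomorphic, then $D/\mathfrak m$ and $D'/\mathfrak m'$ have isomorphic algebraic closures.*

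*Proof.* By (1) and the Nullstellensatz, the set of valuation rings centered on $\mathfrak m$ is the closure of the set of closed points, so it is preserved. A system of parameters is analytically independent [14, Theorem 14.5]; blowing it up, we find $V$ centered on $\mathfrak m$ such that $\kappa(V)$ has transcendence degree $\dim D-1$ over $D/\mathfrak m$. Apply Theorem 5.2 to the closure of $V$. ∎

## 6. The Noetherian case

Two things remain to be done: to recognize the generic fiber, and to show that a homeomorphism is determined by its restriction to it.

A closed constructible subset $Z$ of a spectral space is *twinned* if there is a nonempty closed set $Z_1$, disjoint from $Z$, such that $\partial Z\subseteq Z_1^{\mathrm{gen}}$. An irreducible spectral space is *fibered* if every point other than the generic one lies in a twinned set.

If $A$ is Noetherian and $U\subseteq\operatorname{Spec}A$ is nonempty and closed by generizations, we denote by $\mathrm{Zar}(\kappa|A)_U$ the set of valuation rings with center in $U$. It is an intersection of compact open sets, hence a spectral subspace.

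**Lemma 6.1.** *Let $A$ be a Noetherian domain with quotient field $K$, let $\kappa\supseteq K$ be a field, and let $Y:=\mathrm{Zar}(\kappa|A)_U$.*

(a) *If $U=\{(0)\}$, then $Y$ is fibered.*

(b) *If $U\neq\{(0)\}$ and $\kappa/K$ is transcendental, then no twinned subset of $Y$ meets the generic fiber. In particular, $Y$ is not fibered.*

*Proof.* (a) Given $V\ne\kappa$, take $0\neq t\in\mathfrak m_V$. Let $Z$ and $Z_1$ be the sets where $t$ takes the values $0$ and $\infty$. At a point of $\partial Z$ the residue of $t$ is transcendental over $K$, so that point has a specialization in $Z_1$.

(b) Suppose that $Z$ is twinned with $Z_1$ and meets the generic fiber. Its trace there is the preimage of a nonempty proper closed subset of a model over $K$. Take an irreducible curve that meets this subset without being contained in it, and a $V$ centered at its generic point with $\operatorname{trdeg}(\kappa(V)/K)=1$. Then $V\in\partial Z$. Replacing $Y$ with the closure of $V$, we may assume that $\operatorname{trdeg}(\kappa/K)=1$.

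The trace of $Z$ on the generic fiber is now the preimage of a nonempty finite set $S$ on a normal projective curve. The trace of $Z_1$ has a finite image $S_1$, disjoint from $S$. By Riemann–Roch, there is a function $u$ whose set of poles is $S$ and which vanishes on $S_1$. Fix a nonzero $P\in U$. We multiply $u$ three times by nonzero elements of $A$.

If $V\notin Z$, then $VK\notin Z$, so $du\in V$ for some nonzero $d\in A$. Since $Y\setminus Z$ is compact, we may assume that $u\in V$ for all $V\notin Z$. If $V\in Z_1$, then either $V\supseteq K$ and $u\in\mathfrak m_V$, or $\mathfrak m_V$ contains a nonzero element of $A$. Since $Z_1$ is compact in the constructible topology, we may assume that $u\in\mathfrak m_V$ for all $V\in Z_1$. Finally, multiplying by an element of $P$, we may assume that $u\in\mathfrak m_V$ for all $V\notin Z$ centered on $P$.

Take $V_0\supseteq K$ with $u-1\in\mathfrak m_{V_0}$. Then $V_0\notin Z$, and $u$ is a unit in every specialization of $V_0$. So no specialization lies in $Z_1$, while those centered on $P$ lie in $Z$. This contradicts $\partial Z\subseteq Z_1^{\mathrm{gen}}$. ∎

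**Lemma 6.2.** *Let $D$ be a Noetherian domain, and let $B\subseteq L$ be a finitely generated $D$-algebra of transcendence degree at least $2$. Every prime $\mathfrak q$ of $B$ is the center of some $V\in\mathrm{Zar}(L|B)$ such that $\kappa(V)$ is transcendental over $\kappa(\mathfrak q\cap D)$.*

*Proof.* We may assume that $\kappa(\mathfrak q)$ is algebraic over $\kappa(\mathfrak q\cap D)$, so that $\mathfrak q$ is closed in its fiber. All components of the fiber have dimension at least $2$ [11, 13.1.1], so $\dim B_{\mathfrak q}\geq2$. Blow up a system of parameters, as in Corollary 5.3. ∎

For a Noetherian domain $D$, let $U_0:=\operatorname{Spec}D$. Let $U_{\alpha+1}$ be obtained from $U_\alpha$ by removing its maximal elements, and take intersections at limit ordinals. Put $\delta(P):=\alpha$ if $P$ is maximal in $U_\alpha$. Then $\delta$ is strictly decreasing on $\operatorname{Spec}D$. We write $\delta(V)$ for its value at the center of $V$.

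**Proposition 6.3.** *Let $D,D'$ be Noetherian domains, and let $L,L'$ have transcendence degree at least $2$ over them. Every homeomorphism $h\colon\mathrm{Zar}(L|D)\to\mathrm{Zar}(L'|D')$ preserves $\delta$. In particular, it preserves the generic fiber.*

*Proof.* Let $Y:=\mathrm{Zar}(L|D)_U$, and let $V\in Y$ have center $P$. By transfinite induction, it is enough to show that $P$ is maximal in $U$ if and only if $V$ lies in a closed constructible subset of $Y$ all of whose points have fibered closure in $Y$.

If $P$ is maximal in $U$, the fiber over $P$ is such a subset, by Lemma 6.1(a). Suppose that $P$ is not maximal. By (1) and Lemma 6.2, every constructible set containing $V$ contains some $V_1$ centered on $P$ with $\kappa(V_1)$ transcendental over $\kappa(P)$. By Lemma 6.1(b), applied to $D/P$, the closure of $V_1$ in $Y$ is not fibered.

The generic fiber is the set where $\delta$ attains its maximum. ∎

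For the second task, we approximate valuation rings by specializations of places. We use Robinson's theorem that nontrivially valued algebraically closed fields eliminate quantifiers in the language of rings with the relation $v(a)\le v(b)$ [17].

**Lemma 6.4.** *Let $A$ be a domain with quotient field $K$, and let $x\in\kappa$ be transcendental over $K$. Let $\mathcal N\subseteq\mathrm{Zar}(\kappa|A)$ be constructible, and let $V\in\mathcal N$ be such that $W:=V\cap K\neq K$. Let $\overline W$ be an extension of $W$ to $\overline K$. Then there are $a\in\overline K$ and $0\ne e\in A$ such that, for every $b\in a+e\overline W$, there is a $K$-place $\varphi$ of $\kappa$ with values in $\overline K$ satisfying $\varphi(x)=b$ and $\varphi^{-1}(\overline W)\in\mathcal N$.*

*Proof.* Shrinking $\mathcal N$, we may assume that it is defined by requiring certain elements $z_1,\dots,z_m$ to lie in the valuation ring, and some of them to lie in its maximal ideal. Let $\Sigma$ be the set of images of $x$ under the $K$-homomorphisms $K[x,z_1,\dots,z_m]\to\overline K$ for which the images of the $z_i$ satisfy the same conditions in $\overline W$. Then $\Sigma$ is definable in $(\overline K,\overline W)$.

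The field $\overline\kappa$, with a suitable extension of $V$, is an elementary extension of $(\overline K,\overline W)$, and there the formula defining $\Sigma$ is satisfied by $x\notin\overline K$. So $\Sigma$ is infinite. It is defined by comparing the values of finitely many polynomials, and these values are locally constant away from their zeros. Hence $\Sigma$ contains a ball. Each of the homomorphisms above extends to a place. ∎

**Lemma 6.5.** *Let $A$ be a Noetherian domain, and let $\kappa$ be transcendental over its quotient field $K$. Let $g$ be a homeomorphism of $\mathrm{Zar}(\kappa|A)$ that fixes the generic fiber pointwise. Suppose that there is a strictly decreasing ordinal-valued function $\delta$ on $\operatorname{Spec}A$ whose value at the center is preserved by $g$. Then $g$ fixes every $V$ whose center $P$ has height $1$.*

*Proof.* Note that $g$ permutes the specializations of the ring $V_\varphi$ of any $K$-place $\varphi$.

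We first show that the center $P'$ of $gV$ is $P$. It is nonzero, and $\delta(P')=\delta(P)$. So, if $P'\neq P$, there is an $s\in P\setminus P'$. Take $x\in V$ transcendental over $K$, and let $\mathcal N$ be the constructible set of the points of $\mathcal B(x)$ whose center contains $P$. Apply Lemma 6.4 to $gV\in g(\mathcal N)$, and take $b:=a+es^{-n}$, which belongs to the resulting ball.

We obtain a place $\varphi$ with $\varphi(x)=b$, and a specialization $V_1\in\mathcal N$ of $V_\varphi$ such that $gV_1$ is centered on $P'$. Then $\delta(V_1)=\delta(P)$, so $V_1$ is centered on $P$. Since $x\in V_1$, the element $b$ belongs to a valuation ring of $K(a)$ centered on $P$. By the Krull–Akizuki theorem there are finitely many such rings, and they are discrete. This is impossible for large $n$. Thus $g$, and likewise $g^{-1}$, preserves the fiber over $P$.

Suppose now that $gV\neq V$. Exchanging $(g,V)$ with $(g^{-1},gV)$ if necessary, we find $x\in V\setminus gV$. We may take $x$ transcendental over $K$, since such elements generate $V$. Apply Lemma 6.4 to $V\in\mathcal N:=\mathcal B(x)\setminus g^{-1}(\mathcal B(x))$. The resulting ball lies in $\overline W$.

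The integral closure $R$ of $A_P$ in $\overline K$ is a one-dimensional Prüfer domain, and $\overline W$ is one of its localizations. Since $R/eR$ has no nonmaximal primes, $R\to\overline W/e\overline W$ is surjective. So we can choose $b$ to be a root of a monic $f\in A_P[T]$. Let $V_1:=\varphi^{-1}(\overline W)\in\mathcal N$. Then $f(x)\in\mathfrak m_{V_\varphi}\subseteq gV_1$ and $A_P\subseteq gV_1$. Hence $x\in gV_1$, contrary to the definition of $\mathcal N$. ∎

**Theorem 6.6.** *Let $D$ and $D'$ be Noetherian domains, and let $L\supseteq D$ and $L'\supseteq D'$ be fields of transcendence degree at least $2$ over them. Every homeomorphism*
$$h\colon\mathrm{Zar}(L|D)\longrightarrow\mathrm{Zar}(L'|D')$$
*is induced by an isomorphism $\sigma\colon L^{\mathrm{perf}}\to L'^{\,\mathrm{perf}}$, unique up to a power of Frobenius. It maps the integral closure of $D$ in $L^{\mathrm{perf}}$ onto the integral closure of $D'$ in $L'^{\,\mathrm{perf}}$.*

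*Proof.* By Proposition 6.3 and Theorem 5.2, the restriction of $h$ to the generic fiber is induced by some $\sigma$, unique up to Frobenius. So we may assume that $L=L'$ is perfect, that the quotient fields $K,K'$ have the same algebraic closure $k$ in $L$, and that $h$ is the identity on $\mathrm{Zar}(L|k)$. Let $R$ and $R'$ be the integral closures of $D$ and $D'$ in $L$. We must show that $R=R'$ and that $h$ is the identity.

Let $x$ be transcendental over $k$. If $x\in hV$, then $x\in VK$, because $hV\subseteq h(VK)=VK$. By compactness of $h^{-1}(\mathcal B(x))$, there is a nonzero $d\in D$ such that $x\in hV$ implies $dx\in V$.

Let $a\in R'$, and choose $V_0\supseteq k$ with $x-a\in\mathfrak m_{V_0}$. For every $V\subseteq V_0$ in $\mathrm{Zar}(L|D)$, the ring $hV\subseteq V_0$ contains $x-a$ and $a$. Hence $dx\in V$, and so $da\in V$. The rings $V\cap k$ exhaust $\mathrm{Zar}(k|D)$, so $da\in R$. In particular, $da^n\in R\cap K(a)$ for all $n$. By the Mori–Nagata theorem [15, (33.10)], $R\cap K(a)$ is a Krull domain, hence completely integrally closed. Thus $a\in R$, and by symmetry $R=R'$.

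Therefore $h$ is a homeomorphism of $\mathrm{Zar}(L|D)$ onto itself, and it preserves $\delta$ by Proposition 6.3. We show that it fixes every $V$, by induction on the height of the center $P$. Let $P\neq(0)$. The set of fixed points is closed in the constructible topology, so it is enough to find a fixed point in each constructible set $\mathcal N$ containing $V$.

Choose $B$ as in (1), of transcendence degree at least $2$. Let $\mathfrak n\supseteq\mathfrak m_V\cap B$ be maximal among the primes of $B$ over $P$. Fix $0\neq s\in P$, and let $\mathfrak q\subseteq\mathfrak n$ be maximal among the primes inside $\mathfrak n$ that avoid $s$. Then $Q:=\mathfrak q\cap D\subsetneq P$.

Every nonzero prime of $(B/\mathfrak q)_{\mathfrak n}$ contains $s$, so this ring has dimension $1$ [12, Theorem 146]. Hence $\mathfrak n/\mathfrak q$ is isolated in its fiber over $D/Q$. By Zariski's main theorem [19, Tag 00Q9], $(B/\mathfrak q)_{\mathfrak n}=A_{\mathfrak p}$ for a finite $D/Q$-algebra $A\subseteq B/\mathfrak q$ and a prime $\mathfrak p$ of height $1$.

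By Lemma 6.2, there is a $V_1$ centered on $\mathfrak q$ such that $\kappa(V_1)$ is transcendental over $\kappa(Q)$, and thus over $A$. Its closure is $\mathrm{Zar}(\kappa(V_1)|A)$. The generic fiber of this space consists of points centered on $Q$, which are fixed by induction. So $h$ restricts to the closure of $V_1$, and Lemma 6.5 applies, with $\delta$ pulled back to $\operatorname{Spec}A$. The points centered on $\mathfrak p$ are therefore fixed. They contain $B$ and have center $\mathfrak n$ on it, so they belong to $\mathcal N$. ∎

**Remark 6.7.** The bound on the transcendence degree cannot be lowered. For all function fields of one variable over countable fields, the Zariski space is a countably infinite set with the cofinite topology together with a generic point. Nor can the hypotheses on the second pair simply be dropped, since every Zariski space is homeomorphic to the space of valuation overrings of a Kronecker function ring (see [7] and the references in [18]). We do not know whether the theorem holds for arbitrary domains $D$ and $D'$.

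## 7. All the valuations of a field

Let $\mathrm{Val}(L)$ be the space of all valuation rings of $L$, that is, the Zariski space of $L$ over its prime ring. Its dimension is the transcendence degree of $L$ over the prime field, increased by $1$ in characteristic $0$. Among finitely generated fields, Theorem 6.6 leaves out the finite fields, the global fields, and the function fields of curves over number fields.

For the last class we follow the pattern of [2, 13]: we recover linear equivalence and pencils, and then apply the fundamental theorem of projective geometry. Here the first step comes from congruences.

**Lemma 7.1.** *Let $M$ be a number field, and let $\Gamma$ be either a group of $S$-units of $M$ or the group of $M$-points of an abelian variety, written additively. Let $\Pi$ be a set of primes of density $1$ at which reduction is defined. For each $n\ge1$ there is a finite $T\subseteq\Pi$ such that every element of $\Gamma$ that is trivial modulo all the primes of $T$ lies in $n\Gamma$.*

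*Proof.* In both cases $\Gamma$ is finitely generated. For an abelian variety, its profinite completion injects into the product of the reductions at $\Pi$, by Stoll's refinement of a theorem of Serre [20, Theorem 3.10]. The claim follows by compactness.

For units, the Grunwald–Wang theorem says that an element which is a $2n$-th power locally at a set of primes of density $1$ is an $n$-th power [16, §9.1]. So for each class of $\Gamma/2n\Gamma$ outside $n\Gamma/2n\Gamma$ there is a prime of $\Pi$, not dividing $2n$, modulo which it is not a $2n$-th power. Let $T$ consist of these primes. ∎

**Proposition 7.2.** *Let $L$ and $L'$ be finitely generated of transcendence degree $1$ over $\mathbb Q$. Every homeomorphism $h\colon\mathrm{Val}(L)\to\mathrm{Val}(L')$ is induced by a unique isomorphism $L\to L'$.*

*Proof.* Write $L=K(C)$ and $L'=K'(C')$, for smooth projective geometrically connected curves over number fields.

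*Step 1: points, primes and reductions.* The fiber over a prime number is twinned with the fiber over any other. By Lemma 6.1(b), the generic fiber is thus the complement of the union of the twinned sets. So $h$ induces a bijection $P\mapsto P'$ between the closed points of $C$ and $C'$, which we extend linearly to a map $A\mapsto A'$ on divisors.

Let $E_{\mathfrak p}\subseteq\mathrm{Val}(L)$ be the fiber over a prime $\mathfrak p$ of $K$. By Lemma 2.1, there is a bijection $\mathfrak p\mapsto\mathfrak p'$ with $h(E_{\mathfrak p})=E_{\mathfrak p'}$. The specializations of $P$ in $E_{\mathfrak p}$ correspond to the primes of $K(P)$ over $\mathfrak p$, and the maximum of their number is $\deg P$. Hence $\deg P'=\deg P$, and $\mathfrak p$ splits completely in $K(P)$ if and only if $\mathfrak p'$ splits completely in $K'(P')$. We say that a divisor is *split at $\mathfrak p$* if this holds for all the points of its support.

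Take smooth projective models of $C$ and $C'$ outside corresponding finite sets $S$, $S'$ of primes. Let $\eta_{\mathfrak p}$ be the local ring at the generic point of the fiber $C_{\mathfrak p}$. Let $Z:=\mathrm{Val}(L)\setminus\mathcal B(u)$ for some $u\in L\setminus K$. Both $Z$ and $h(Z)$ are defined by finitely many functions, and these extend to morphisms to $\mathbb P^1$ outside finitely many primes. So, for almost all $\mathfrak p$, the set $Z\cap E_{\mathfrak p}$ is the preimage of a nonempty finite set of closed points of $C_{\mathfrak p}$, and $\partial Z\cap E_{\mathfrak p}=\{\eta_{\mathfrak p}\}$. The same holds for $h(Z)$. Enlarging $S$, we get $h(\eta_{\mathfrak p})=\eta_{\mathfrak p'}$ for $\mathfrak p\notin S$.

By Lemma 2.1, applied to $E_{\mathfrak p}\to C_{\mathfrak p}$, the map $h$ induces a bijection between the closed points of $C_{\mathfrak p}$ and $C'_{\mathfrak p'}$. For an effective divisor $A$, it has two properties.

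(i) It maps the support of the reduction of $A$ onto the support of the reduction of $A'$.

(ii) If $A$ is split at $\mathfrak p$, it maps the reduction of $A$ to the reduction of $A'$, with multiplicities. Indeed, the reduction of a split point is the sum of the centers of its specializations in $E_{\mathfrak p}$.

*Step 2: a congruence argument.* Consider a pencil without base points on $C$. It has infinitely many reduced members, so we can write it as $A_c:=f^*(c)$, for $c\in\mathbb P^1(K)$, with $A_\infty$ reduced. Fix distinct $c_1,c_2\in K$. Enlarge $S$ so that $c_1,c_2\in\mathcal O_{K,S}$ and $f$ extends to a finite morphism on the model.

Let $M_0/K$ be a finite extension over which the Galois closure $\widetilde C\to\mathbb P^1_K$ of $f$ has rational points above $c_1$ and $c_2$. Suppose that $\mathfrak p\notin S$ splits completely in $M_0$. Then $A_{c_i}$ is split at $\mathfrak p$. Moreover, the image of $\widetilde C(K_{\mathfrak p})$ contains a nonempty open set $O_{\mathfrak p,i}$ of elements congruent to $c_i$. For $c\in K\cap O_{\mathfrak p,i}$, the divisor $A_c$ is split at $\mathfrak p$ and has the same reduction as $A_{c_i}$. By (ii), $A'_c$ and $A'_{c_i}$ have the same reduction at $\mathfrak p'$.

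Choose a closed point $P$ with $K(P)\supseteq M_0$. Choose a finite Galois extension $M/K'$ that contains $K'(P')$ and over which all the points of $A'_\infty$ are rational. Let $\Pi$ be the set of primes of $M$ lying over the primes $\mathfrak p'\notin S'$ that split completely in $M$. It has density $1$, and by Step 1 the corresponding primes $\mathfrak p$ split completely in $M_0$.

Let $\Gamma$ be as in Lemma 7.1, and let $\theta\colon\mathcal O_{K,S}\to\Gamma$ be a map. Suppose that $\theta(c)\equiv\theta(c_i)$ modulo a prime of $\Pi$ whenever $A'_c$ and $A'_{c_i}$ have the same reduction there. We claim that
$$\theta(c_1)=\theta(c_2).\tag{4}$$
Given $n$, apply Lemma 7.1 twice to get sets $T_1,T_2\subseteq\Pi$ lying over disjoint sets of primes of $K'$. By the Chinese remainder theorem, there is a $c\in\mathcal O_{K,S}$ that lies in $O_{\mathfrak p,i}$ for $i=1,2$ and all $\mathfrak p$ corresponding to $T_i$. Then $\theta(c)-\theta(c_i)\in n\Gamma$ for both $i$. So $\theta(c_1)-\theta(c_2)\in\bigcap_n n\Gamma=0$.

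*Step 3: pencils are preserved.* Apply (4) to the Jacobian of $C'$, with $\theta(c)$ the class of $A'_c-A'_\infty$. It shows that $A'_{c_1}$ and $A'_{c_2}$ are linearly equivalent over $M$, and hence over $K'$. Varying $c_1$, $c_2$ and the reduced member placed at infinity, we see that all the $A'_c$ are linearly equivalent.

Let $g_c\in L'$ have divisor $A'_c-A'_{c_1}$. Let $Q_1,Q_2$ be $M$-points of $A'_\infty$, and put $\theta(c):=g_c(Q_1)/g_c(Q_2)$. For $c\in\mathcal O_{K,S}$, by (i), the divisors $A'_c$ and $A'_\infty$ are disjoint modulo every prime outside $S'$. So $\theta(c)$ is an $S'$-unit of $M$, and its reduction depends only on the reduction of $A'_c$. By (4), $\theta(c_2)=\theta(c_1)=1$.

Thus $g_{c_2}$ takes a single value $\lambda$ on $A'_\infty$, and $\lambda\in K'$ by Galois invariance. Since $A'_\infty$ is reduced and has the same degree as $A'_{c_1}$, the divisor of $g_{c_2}-\lambda$ is $A'_\infty-A'_{c_1}$. Hence every $A'_{c_2}$ belongs to the pencil spanned by $A'_{c_1}$ and $A'_\infty$.

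*Step 4: conclusion.* By Step 3, applied to $h$ and $h^{-1}$, the map $A\mapsto A'$ induces a group isomorphism $L^\times/K^\times\to L'^\times/K'^\times$ that preserves projective lines. By the fundamental theorem of projective geometry, it comes from a semilinear bijection $\sigma\colon L\to L'$, which we normalize by $\sigma(1)=1$. For $a\neq0$, the maps $b\mapsto\sigma(ab)$ and $b\mapsto\sigma(a)\sigma(b)$ induce the same projective map and agree at $1$, so they are equal.

Thus $\sigma$ is a field isomorphism, and it is the only one that induces $h$ on the generic fiber. By Lemma 6.5, with $A=\mathbb Z$, it induces $h$ everywhere. ∎

We collect these results in the following theorem.

**Theorem 7.3.** *Let $L$ and $L'$ be fields, and suppose that one of the following holds:*

(a) *$L$ has transcendence degree at least $2$ over its prime field;*

(b) *$L$ and $L'$ are finitely generated, and $L$ is neither finite nor global.*

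*Then every homeomorphism $\mathrm{Val}(L)\to\mathrm{Val}(L')$ is induced by an isomorphism $L^{\mathrm{perf}}\to L'^{\,\mathrm{perf}}$, unique up to a power of Frobenius.*

*Proof.* The two spaces have the same dimension, which is at least $2$. By Lemma 6.1, such a space is fibered if and only if the field has positive characteristic. So either both fields have transcendence degree at least $2$ over their prime fields, or both are as in Proposition 7.2. In the first case apply Theorem 6.6. ∎

**Example 7.4.** The homeomorphism group of $\mathrm{Val}(\mathbb C)$ is $\operatorname{Aut}(\mathbb C)$, while $\mathrm{Val}(\mathbb R)$ and $\mathrm{Val}(\mathbb Q_p)$ have no homeomorphism other than the identity. The exceptions in (b) are necessary: $\mathrm{Val}(L)$ is a point for every finite field, and it is the space described in Remark 6.7 for every global field.
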